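\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{highagain}{Theorem \ref{thm:high}}

\def\F{{\mathbb{F}}}

\begin{document}

\title{The coordinate hyperplanes are not asymptotically optimal\\ for blocking lines over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $B\subset\F_p^n$ blocks lines if it meets every affine line, that is, if its complement has no $p$-term arithmetic progression. The coordinate hyperplanes do this with about $np^{n-1}$ points. They are optimal for $n=2$, and in dimension three all previous constructions over prime fields had $(3-o(1))p^2$ points. We show that the leading coefficient $n$ can be lowered for every $n\ge3$ and all odd primes $p$. For $p\equiv3\pmod4$ we block all lines with at most $\frac{11}{4}p^2$ points in dimension three and at most $\frac{7n+2}{8}p^{n-1}$ points in dimension $n$. The constructions are explicit and work over all finite fields of odd order.
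\end{abstract}

\section{Introduction}

Let $\F_q$ be the field with $q$ elements. A line in $\F_q^n$ is a set $\{a+td \mid t\in\F_q\}$ with $a,d\in\F_q^n$ and $d\neq0$. When $q$ is prime, lines are the same as non-trivial $q$-term arithmetic progressions. We are interested in large sets that contain no line.

\begin{define}[Line-free set]
A set $S\subset\F_q^n$ is line-free if it contains no line. We write $r_q(n)$ for the largest size of such a set. The number $b_q(n)=q^n-r_q(n)$ is the least size of a set meeting every line.
\end{define}

For $q=3$ and growing $n$, estimating $r_q(n)$ is the cap set problem. This paper is about the opposite regime, where $n$ is fixed and $q$ grows. The basic example there is the cube $(\F_q\setminus\{0\})^n$, whose complement is the union of the coordinate hyperplanes. It gives $b_q(n)\le nq^{n-1}$. In the plane nothing better exists, by one of the first applications of the polynomial method.

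\begin{thm}[\cite{Jam77,BS78}]\label{thm:jamison}
For every prime power $q$ we have $r_q(2)=(q-1)^2$.
\end{thm}

In dimension three the leading coefficient of $b_q(n)$ is unknown for prime $q$. Applying Theorem~\ref{thm:jamison} to $q$ parallel planes gives $b_q(3)\ge2q^2-q$. If $q$ is a square this is asymptotically sharp, as one sees from the cone over two disjoint Baer subplanes (see \cite{Bal11} for background on blocking sets). That construction needs a subfield. For primes, the known constructions improve on the cube only in lower order terms. Elsholtz, F\"uhrer, F\"uredi, Kov\'acs, Pach, Simon and Velich \cite{EFF25} proved
$$(p-1)^3+p-2\sqrt p\le r_p(3)\le p^3-2p^2-(\sqrt2-1)p+2,$$
and used quadratic residues to get a slightly better linear gain when $p\equiv7\pmod{24}$. The best previous construction is due to Kov\'acs \cite{Kov26}, and gives
$$b_p(3)\le3p^2-\tfrac18p^{3/2}+O(p).$$
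These results leave open whether Theorem~\ref{thm:jamison} extends asymptotically to higher dimensions over prime fields.

\begin{question}\label{q:cube}
Is $b_p(3)=(3-o(1))p^2$ as $p$ tends to infinity through the primes? Is there any fixed $n\ge3$ for which $b_p(n)=(n-o(1))p^{n-1}$?
\end{question}

Our main result shows that the answer is no, along every sequence of primes.

\begin{thm}[Line-free sets in dimensions three and four]\label{thm:main}
Let $q$ be an odd prime power. Set $(\gamma_3,\gamma_4)=(\frac14,\frac12)$ if $q\equiv3\pmod4$ and $(\gamma_3,\gamma_4)=(\frac1{20},\frac1{12})$ if $q\equiv1\pmod4$. Then
$$r_q(3)\ge(q-1)^3+\gamma_3(q-1)^2\qquad\text{and}\qquad r_q(4)\ge(q-1)^4+\gamma_4(q-1)^3.$$
\end{thm}

For $q=3$ these bounds are $9$ and $20$, which are the sizes of the largest caps in $\F_3^3$ and $\F_3^4$ \cite{Pel70,DM03}. For $q=7$ the first bound is $225$, which matches the example in \cite{EFF25}. Our three dimensional set has one sparse plane, and it is exactly optimal among sets with such a plane.

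\begin{thm}\label{thm:tight}
Let $q\equiv3\pmod4$ and let $0\le s\le(q-1)^2/4$ be an integer. The largest line-free set in $\F_q^3$ that meets some plane in at most $s$ points has size $(q-1)^3+s$.
\end{thm}

Taking products, we save a fixed proportion of the coefficient $n$ in high dimensions.

\begin{thm}\label{thm:high}
Let $q$ be an odd prime power. Then $b_q(n)\le(n-\gamma_3)q^{n-1}$ for all $n\ge3$. Moreover, for all $n\ge1$,
$$b_q(n)\le\frac{7n+2}{8}\,q^{n-1}\ \text{ if }q\equiv3\ (\mathrm{mod}\ 4),\qquad b_q(n)\le\frac{47n+2}{48}\,q^{n-1}\ \text{ if }q\equiv1\ (\mathrm{mod}\ 4).$$
\end{thm}

This settles Question~\ref{q:cube}. It does not determine the leading coefficient, since we do not improve the lower bound on $b_p(n)$. In particular, for large primes $p\equiv3\pmod4$ the ratio $b_p(3)/p^2$ is only known to lie between $2$ and $11/4$. Our bounds are also not aimed at the range where $n$ is much larger than $q$. There the cube was already known to be far from optimal \cite{FGR87,FT24}.

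\subsection{Overview of the proof}

Consider $\F_q^3$ with coordinates $x,y,z$, and cut it into the planes $x=c$. By Theorem~\ref{thm:jamison}, each plane holds at most $(q-1)^2$ points of a line-free set. The cube attains this in every plane except $x=0$, which it leaves empty. We want to put many points into that plane at no cost in the others.

The first step is to find other extremal sets in the plane. If $-1$ is not a square, we may delete a diagonal $z=ry$ from the planar cube and add half of each axis. This keeps the set line-free and preserves its size, and the slope $r$ can be any non-zero square. We make this exchange in the plane $x=r$ for each such $r$. The deleted diagonals sweep out half of the paraboloid $z=xy$. Because their slopes differ, together they meet a constant fraction of the lines parallel to the $x$-axis. These lines no longer have to be blocked in the plane $x=0$.

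The second step is to check that the points we have added create no new line. The main danger is a line that crosses all three coordinate planes at added points. By the theorem of Menelaus, three coordinate ratios read off at the crossings have product $-1$. We only add points at which these ratios are squares, so no such line exists. This use of Menelaus' theorem is the idea behind the projective triangle, a classical blocking set of the projective plane (see \cite{Blo94}).

In dimension four we make the exchange in two complementary pairs of coordinates. The diagonals of both pairs lie on the same piece of the quadric $xy=zw$, so we pay for them once and gain twice. When $-1$ is a square, we replace the squares by geometric progressions that are too short for the three ratios to multiply to $-1$.

\subsection{Organization}
Section~\ref{sec:plane} describes the exchange in the plane. Section~\ref{sec:three} treats dimension three for $q\equiv3\pmod4$ and proves Theorem~\ref{thm:tight}. Section~\ref{sec:general} gives the general construction and proves Theorem~\ref{thm:main}. Section~\ref{sec:high} proves Theorem~\ref{thm:high} and records a limit of the method.

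\section{Warm-up 1: Another extremal set in the plane}\label{sec:plane}

Throughout, $G=\F_q\setminus\{0\}$ and $Q\subset G$ is the group of non-zero squares. Along a line $L=\{a+td\}$ each coordinate is an affine function of $t$. We say that a coordinate \emph{moves} on $L$ if this function is not constant. Every line has a moving coordinate.

In all of our sets, each point has at most one zero coordinate. The next lemma will be used without further mention.

\begin{lem}[Crossing points]\label{lem:crossing}
Let $L$ be a line each of whose points has at most one zero coordinate. Then every coordinate that does not move on $L$ is non-zero. Each moving coordinate $f$ vanishes at exactly one point $P_f\in L$, and all other coordinates of $P_f$ are non-zero.
\end{lem}
\begin{proof}
A non-constant affine function has exactly one root, which defines $P_f$. The other coordinates of $P_f$ are non-zero by assumption, and they include all the constant ones.
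\end{proof}

Deleting a diagonal of the plane blocks the lines that are not parallel to it. We need this in the following form.

\begin{lem}[Avoiding a diagonal]\label{lem:diagonal}
Let $a,b,r\in G$. If the line through $(a,0)$ and $(0,b)$ contains no point $(u,ru)$ with $u\in G$, then $b=-ra$.
\end{lem}
\begin{proof}
The line has equation $bu+av=ab$. If $b+ra\neq0$, it contains $(u,ru)$ for $u=ab/(b+ra)\in G$.
\end{proof}

\begin{lem}[The planar exchange]\label{lem:exchange}
Let $q\equiv3\pmod4$ and $r\in Q$. Then
$$S_r=\{(y,z)\in G^2\mid z\neq ry\}\ \cup\ (Q\times\{0\})\ \cup\ (\{0\}\times Q)$$
is line-free and has $(q-1)^2$ points.
\end{lem}
\begin{proof}
We removed $q-1$ points from $G^2$ and added $q-1$ points. Suppose $L\subset S_r$ is a line. If only one coordinate moves, then the other is a non-zero constant, and $L$ meets the deleted diagonal. If both move, then $L$ passes through $(a,0)$ and $(0,b)$ for some $a,b\in Q$. Lemma~\ref{lem:diagonal} gives $-1=b/(ra)\in Q$, which is false for $q\equiv3\pmod4$.
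\end{proof}

\section{Warm-up 2: Dimension three when $-1$ is not a square}\label{sec:three}

Lines with three moving coordinates are controlled by the following form of the theorem of Menelaus. We write $\frac hf(P)$ for the ratio of the coordinates $h$ and $f$ of a point $P$.

\begin{lem}[Menelaus relation]\label{lem:menelaus}
Let $L$ be as in Lemma~\ref{lem:crossing} and let $f,g,h$ be three different coordinates that move on $L$. Then
$$\frac hf(P_g)=-\,\frac hg(P_f)\cdot\frac gf(P_h).$$
\end{lem}
\begin{proof}
Along $L$ write $f=a(t-\alpha)$, $g=b(t-\beta)$ and $h=c(t-\gamma)$, where $a,b,c\in G$ and $\alpha,\beta,\gamma$ are distinct. The product on the right, without its sign, is
$$\frac{c(\alpha-\gamma)}{b(\alpha-\beta)}\cdot\frac{b(\gamma-\beta)}{a(\gamma-\alpha)}=-\frac{c(\beta-\gamma)}{a(\beta-\alpha)}=-\frac hf(P_g).\qedhere$$
\end{proof}

\begin{thm}\label{thm:three}
Let $q\equiv3\pmod4$. Define $S\subset\F_q^3$ by its slices
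$$\{(y,z)\mid(x,y,z)\in S\}=\begin{cases}S_x&\text{if }x\in Q,\\ G^2&\text{if }x\in-Q,\\ (-Q)\times(-Q)&\text{if }x=0.\end{cases}$$
Then $S$ is line-free and $|S|=(q-1)^3+(q-1)^2/4$.
\end{thm}
\begin{proof}
The size follows from Lemma~\ref{lem:exchange}. Suppose $L\subset S$ is a line. All slices are line-free, so $x$ moves on $L$. Write $P_x=(0,y_0,z_0)$ with $y_0,z_0\in-Q$. Note that a point of $S$ with $y=0$ or $z=0$ has its other two coordinates in $Q$.

If only $x$ moves, then $L$ contains $(z_0/y_0,y_0,z_0)$. Since $z_0/y_0\in Q$, this point lies on a deleted diagonal.

If $y$ moves and $z$ does not, then $P_y$ has last coordinate $z_0$, so $z_0\in Q$. This contradicts $z_0\in-Q$. The case where $z$ moves and $y$ does not is the same.

If all three move, then $\frac zx(P_y)$, $\frac zy(P_x)$ and $\frac yx(P_z)$ all lie in $Q$. Lemma~\ref{lem:menelaus} now gives $-1\in Q$, a contradiction.
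\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For the upper bound, apply Theorem~\ref{thm:jamison} to the $q-1$ other planes parallel to the sparse one. For the lower bound, take the set of Theorem~\ref{thm:three} and keep only $s$ of its points in the plane $x=0$.
\end{proof}

\section{The general odd $q$ case}\label{sec:general}

We now work in $\F_q^4$ with coordinates $x,y,z,w$. The three dimensional sets will appear as the slice $w=1$. For $R,C\subset G$ we write $-RC=\{-rc\mid r\in R,\ c\in C\}$. The next definition isolates the properties of squares and non-squares that the argument needs.

\begin{define}[Admissible quadruple]\label{def:admissible}
A quadruple $(R,A,U,V)$ of subsets of $G$ is admissible if
\begin{enumerate}
\item[(i)] $A\cap U=A\cap V=\emptyset$,
\item[(ii)] $A\cap(-RA)=\emptyset$,
\item[(iii)] $U\cap(-RV)=\emptyset$.
\end{enumerate}
\end{define}

\begin{define}[The set $S(R,A,U,V)$]\label{def:set}
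With $x,y,z,w$ ranging over $G$, let
\begin{align*}
D&=\{(x,y,z,w)\mid z/y=x/w\in R\},\\
M_x&=\{(0,y,z,w)\mid z/y\in R,\ \ y/w\in U,\ \ z/w\in U\},\\
M_y&=\{(x,0,z,w)\mid x/w\in R,\ \ z/x\in A,\ \ z/w\in A\},\\
M_z&=\{(x,y,0,w)\mid x/w\in R,\ \ y/x\in A,\ \ y/w\in A\},\\
M_w&=\{(x,y,z,0)\mid z/y\in R,\ \ y/x\in V,\ \ z/x\in V\}.
\end{align*}
We set $S(R,A,U,V)=(G^4\setminus D)\cup M_x\cup M_y\cup M_z\cup M_w$.
\end{define}

\begin{lem}\label{lem:linefree}
If $(R,A,U,V)$ is admissible, then $S(R,A,U,V)$ is line-free.
\end{lem}
\begin{proof}
Suppose the set contains a line $L$, and let $J$ be the set of coordinates that move on $L$. Then $L$ misses $D$, and $P_f\in M_f$ for every $f\in J$. The following three claims give a contradiction.

\begin{claim}
$|J|\neq1$.
\end{claim}
\begin{proof}
If $J=\{y\}$ or $J=\{z\}$, then the constant ratio $x/w$ lies in $R$, by the definitions of $M_y$ and $M_z$. As the moving coordinate runs over $G$, so does $z/y$. Hence $L$ meets $D$. If $J=\{x\}$ or $J=\{w\}$, then $z/y$ is a constant in $R$ and $x/w$ runs over $G$, so again $L$ meets $D$.
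\end{proof}

\begin{claim}
$|J|\neq2$.
\end{claim}
\begin{proof}
Four of the six cases contradict (i). In each of them, we compare the ratio of the two constant coordinates at the two crossing points:
\begin{align*}
J=\{x,y\}&\ \Rightarrow\ z/w\in U\cap A, & J=\{x,z\}&\ \Rightarrow\ y/w\in U\cap A,\\
J=\{w,y\}&\ \Rightarrow\ z/x\in V\cap A, & J=\{w,z\}&\ \Rightarrow\ y/x\in V\cap A.
\end{align*}

Next let $J=\{y,z\}$, so that $r=x/w$ is a constant in $R$. In the coordinates $(y,z)$ write $P_z=(a,0)$ and $P_y=(0,b)$. Then $a/w,b/w\in A$. Since $L$ misses $D$, Lemma~\ref{lem:diagonal} gives $b=-ra$. Thus $b/w\in A\cap(-RA)$, contradicting (ii).

Finally let $J=\{w,x\}$, so that $r=z/y$ is a constant in $R$. In the coordinates $(w,x)$ write $P_x=(a,0)$ and $P_w=(0,b)$. Then $y/a\in U$ and $y/b\in V$. Lemma~\ref{lem:diagonal} gives $b=-ra$. Thus $y/a=-r\cdot y/b\in U\cap(-RV)$, contradicting (iii).
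\end{proof}

\begin{claim}
$|J|<3$.
\end{claim}
\begin{proof}
Any three coordinates include either both of $y,z$ or both of $x,w$. Suppose first that $J\supset\{f,y,z\}$ with $f\in\{x,w\}$. By Lemma~\ref{lem:menelaus},
$$\frac zf(P_y)=-\,\frac zy(P_f)\cdot\frac yf(P_z).$$
The left side lies in $A$ and the right side lies in $-RA$, contradicting (ii).

Suppose now that $J\supset\{f,w,x\}$ with $f\in\{y,z\}$. Lemma~\ref{lem:menelaus} gives $\frac xf(P_w)=-\frac xw(P_f)\cdot\frac wf(P_x)$, which we rewrite as
$$\frac fw(P_x)=-\,\frac xw(P_f)\cdot\frac fx(P_w).$$
The left side lies in $U$ and the right side lies in $-RV$, contradicting (iii).
\end{proof}

As $J$ is not empty, the lemma follows.
\end{proof}

To count the points we use the quantity
$$E(C)=|\{(r,c)\in R\times C\mid rc\in C\}|,\qquad C\subset G.$$

\begin{lem}[Size of the construction]\label{lem:size}
Let $(R,A,U,V)$ be admissible and put $N=q-1$. Then
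\begin{align}
r_q(3)&\ge N^3+\big(2E(A)+E(U)-|R|N\big),\label{eq:three}\\
r_q(4)&\ge N^4+N\big(2E(A)+E(U)+E(V)-|R|N\big).\label{eq:four}
\end{align}
\end{lem}
\begin{proof}
Fix $w\in G$ and count the points with this last coordinate. A point of $D$ is given by $x/w\in R$ and $y\in G$, so there are $|R|N$ of them. A point of $M_y$ is given by $r=x/w\in R$ and $c=z/x\in A$ subject to $rc\in A$, so there are $E(A)$ of them. The same holds for $M_z$. A point of $M_x$ is given by $r=z/y\in R$ and $c=y/w\in U$ subject to $rc\in U$, so there are $E(U)$ of them.

Hence each of the $N$ slices with $w\neq0$ has size equal to the right side of \eqref{eq:three}. The remaining slice is $M_w$, which has $E(V)$ points for each $x\in G$. By Lemma~\ref{lem:linefree}, the whole set and all of its slices are line-free.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to choose the four sets. We recall the statement.

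\begin{mainagain}
Let $q$ be an odd prime power. Set $(\gamma_3,\gamma_4)=(\frac14,\frac12)$ if $q\equiv3\pmod4$ and $(\gamma_3,\gamma_4)=(\frac1{20},\frac1{12})$ if $q\equiv1\pmod4$. Then
$$r_q(3)\ge(q-1)^3+\gamma_3(q-1)^2\qquad\text{and}\qquad r_q(4)\ge(q-1)^4+\gamma_4(q-1)^3.$$
\end{mainagain}
\begin{proof}
Let $N=q-1$. If $q\equiv3\pmod4$, take $R=A=Q$ and $U=V=-Q$. This quadruple is admissible because $-1\notin Q$. We have $|R|=N/2$ and $E(A)=E(U)=E(V)=N^2/4$. The brackets in \eqref{eq:three} and \eqref{eq:four} are therefore $N^2/4$ and $N^2/2$, as required.

Now let $q\equiv1\pmod4$ and let $\omega$ generate $G$, so that $-1=\omega^{N/2}$. For an odd integer $m=2k+1$ with $1\le m<q$, put $\ell=(q-m)/2$ and
$$R=\{\omega^i\mid-k\le i\le k\},\qquad A=\{\omega^j\mid0\le j<\ell\}.$$
Then $|R|=m$ and $|A|=\ell$. An element of $A\cap(-RA)$ would give exponents with $j'-j-i\equiv N/2\pmod N$. But $|j'-j-i|\le\ell-1+k=N/2-1$, so condition (ii) holds. For each $i$ there are at least $\ell-|i|$ elements $c\in A$ with $\omega^ic\in A$. Summing over $i$,
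\begin{equation}\label{eq:energy}
E(A)\ge m\ell-k(k+1)=\frac{m(q-m)}2-\frac{m^2-1}4.
\end{equation}

For dimension three take $U=G\setminus A$ and $V=\emptyset$. Conditions (i) and (iii) are immediate. Inclusion-exclusion, applied to each $r\in R$, gives $E(U)=m(N-2\ell)+E(A)$. By \eqref{eq:energy}, the bracket in \eqref{eq:three} is
$$3E(A)-2m\ell\ \ge\ \frac{2mq-5m^2+3}{4}\ =\ \frac{q^2}{20}+\frac34-\frac54\Big(m-\frac q5\Big)^2.$$
Let $m$ be an odd integer nearest to $q/5$. If $q\ge9$, the right side is at least $q^2/20-1/2\ge N^2/20$. If $q=5$, it equals $2\ge N^2/20$.

For dimension four take $U=V=-A$. Condition (i) follows from (ii) because $1\in R$, and (iii) is (ii) multiplied by $-1$. Since $E(-A)=E(A)$, the bracket in \eqref{eq:four} is
$$4E(A)-mN\ \ge\ m(q+1)-3m^2+1\ =\ \frac{(q+1)^2}{12}+1-3\Big(m-\frac{q+1}6\Big)^2.$$
This time let $m$ be an odd integer nearest to $(q+1)/6$. If $q\ge9$, the right side is at least $(q+1)^2/12-2\ge N^2/12$. If $q=5$, it equals $4\ge N^2/12$.
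\end{proof}

\section{Blocking lines in higher dimensions}\label{sec:high}

To pass to all dimensions we use the normalized quantity $c_q(n)=b_q(n)/q^{n-1}$ and the standard product construction.

\begin{lem}\label{lem:product}
For all $n,n'\ge1$ we have $c_q(n+n')\le c_q(n)+c_q(n')$.
\end{lem}
\begin{proof}
Suppose $B\subset\F_q^n$ and $B'\subset\F_q^{n'}$ meet all lines. A line in $\F_q^{n+n'}$ projects onto a line in at least one of the two factors. It therefore meets $(B\times\F_q^{n'})\cup(\F_q^n\times B')$, a set with at most $|B|q^{n'}+|B'|q^n$ points.
\end{proof}

\begin{highagain}
Let $q$ be an odd prime power. Then $b_q(n)\le(n-\gamma_3)q^{n-1}$ for all $n\ge3$. Moreover, for all $n\ge1$,
$$b_q(n)\le\frac{7n+2}{8}\,q^{n-1}\ \text{ if }q\equiv3\ (\mathrm{mod}\ 4),\qquad b_q(n)\le\frac{47n+2}{48}\,q^{n-1}\ \text{ if }q\equiv1\ (\mathrm{mod}\ 4).$$
\end{highagain}
\begin{proof}
For $j\in\{3,4\}$, Theorem~\ref{thm:main} gives
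$$b_q(j)\le q^j-(q-1)^j-\gamma_j(q-1)^{j-1}=(1-\gamma_j)(q-1)^{j-1}+\sum_{i=1}^{j-1}q^i(q-1)^{j-1-i}\le(j-\gamma_j)q^{j-1}.$$
So $c_q(j)\le j-\gamma_j$. Since $c_q(1)=1$, Lemma~\ref{lem:product} gives the first assertion.

For the second, write $n=4k+j$ with $0\le j\le3$ and use $k$ factors of dimension four. If $j\le2$, then
$$c_q(n)\le n-k\gamma_4\le n-\frac{n-2}4\gamma_4.$$
If $j=3$, then $c_q(n)\le n-k\gamma_4-\gamma_3$, which obeys the same bound because $\gamma_3\ge\gamma_4/4$. Substituting $\gamma_4=\frac12$ and $\gamma_4=\frac1{12}$ finishes the proof.
\end{proof}

\subsection{A limit of the construction}

The constant $11/4$ in dimension three cannot be lowered by a better choice of admissible quadruple.

\begin{lem}
For every admissible quadruple, $2E(A)+E(U)-|R|(q-1)\le(q-1)^2/4$.
\end{lem}
\begin{proof}
By (i) we have $E(U)\le E(G\setminus A)=|R|(q-1-2|A|)+E(A)$. So the left side is at most $3E(A)-2|R||A|\le|R||A|$. We may assume that $A$ contains an element $c$. By (ii) the sets $A$ and $-Rc$ are disjoint, so $|A|+|R|\le q-1$. Hence $|R||A|\le(q-1)^2/4$.
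\end{proof}

By Theorem~\ref{thm:tight}, any larger line-free set for $q\equiv3\pmod4$ must have more than $(q-1)^2/4$ points in every plane. We do not know whether such sets exist for large primes, nor whether $b_p(3)\ge(2+\varepsilon)p^2$ for some fixed $\varepsilon>0$ and all large primes $p$.

\end{document}
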